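\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\iso}{\mathfrak{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\weak}{\rightharpoonup}
\renewcommand{\Re}{\mathrm{Re}\,}

\begin{document}

\title[The stochastic Manakov equation]
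{On Strichartz estimates for non-commuting noise and global solutions
of the stochastic Manakov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the stochastic Manakov equation, which models polarization mode
dispersion in optical fibres, has a unique global solution for every initial
condition in $L^2$ or in $H^1$. This question was left open by de Bouard and
Gazeau, who derived the equation and constructed local solutions.

The result holds in every dimension and for all powers up to and including the
mass-critical one. In the critical focusing case, noise of any positive intensity
almost surely prevents blow-up, whatever the mass, and the solutions scatter. The
proof relies on new stochastic Strichartz inequalities, obtained without any
dispersive estimate for the random propagator.
\end{abstract}

\maketitle

\section{Introduction}

This article has two purposes. One is to show that the solutions of
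\begin{equation}\label{eq}
i\,du+\big(\Delta u+\lambda|u|^{\alpha}u\big)\,dt
+i\sqrt\gamma\sum_{k=1}^3\sigma_k\nabla u\circ dW_k=0,\qquad u(0)=u_0,
\end{equation}
exist for all times. The other is to establish Strichartz inequalities for the
linear part of \eqref{eq}. Here $u(t):\R^d\to\C^2$, $\lambda\in\R$, $\gamma>0$,
the $\sigma_k$ are the Pauli matrices, the $W_k$ are independent $\R^d$-valued
Brownian motions, and $\nabla u\circ dW_k$ is the Stratonovich differential
$\sum_m\partial_mu\circ dW^m_k$. The stochastic Manakov equation proper is the
case $d=1$, $\alpha=2$, $\lambda>0$.

We prove that for $0<\alpha\le 4/d$ and every $u_0\in L^2$ there is a unique
global solution, which is continuous in $H^1$ if $u_0\in H^1$
(Theorems \ref{thm-sub} and \ref{thm-crit}). For $\alpha=4/d$ we also obtain
almost sure scattering, and an exponential moment of the global space-time norm
which is uniform on bounded subsets of $L^2$. No relation between $\gamma$ and
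the mass is required. For $\gamma=0$, $\lambda>0$ and $\alpha=4/d$ there are
solutions which blow up \cite{Gla}. The same is true if each $\sigma_k$ is
replaced by the identity, since the noise is then a random translation. What
stops the collapse in our proof is that the $\sigma_k$ do not commute.

\smallskip
We recall what was known. The model comes from the study of randomly birefringent
fibres \cite{WM,GM}. De Bouard and Gazeau \cite{dBG} obtained the cubic equation
as a diffusion limit and proved local well-posedness in $H^1(\R)$. Global
existence was left open: the noise does not preserve the energy, and no Strichartz
estimate was available, the propagator not being explicit. As far as we know, the
question has remained open. The numerical analysis in \cite{Gaz,BCD} is carried
out up to stopping times or for Lipschitz nonlinearities, and \cite{BCD} looks
numerically for blow-up at higher powers. Other noises are known to act against
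blow-up. White noise dispersion \cite{dBD10} gives global solutions at the
mass-critical power \cite{DT,Rob}, but it changes the scaling of the equation,
whereas the noise in \eqref{eq} leaves the problem critical. Large
non-conservative noise prevents blow-up with high probability \cite{BRZ,SZZ}; it
does not preserve the mass.

Our linear estimates parallel those of Brze\'zniak and Millet \cite{BM}. Working on
compact manifolds, where dispersive estimates fail, they showed that the
deterministic homogeneous Strichartz inequality is enough to control stochastic
terms. The Kahane--Khintchine inequality and the Fubini Theorem transfer it to
randomized free waves, and convolutions are then estimated as superpositions of
such waves in the space-time norm. Their theorem cannot be applied to the noise
in \eqref{eq}, which loses a derivative. We put the noise into the
propagator and likewise work from the homogeneous inequality. This requires a Khintchine
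inequality for a random $SU(2)$-valued Fourier multiplier, and a way of passing to
convolutions which only uses adapted processes.

\smallskip
The paper is organized as follows. The Khintchine inequality is proved in
section \ref{sec-mult}, from a spectral gap for finitely many spins. Section
\ref{sec-Str} contains the Strichartz estimates. The inhomogeneous one combines
the bisection of Christ and Kiselev \cite{CK}, performed at a stopping time, with
the mass identity, which replaces duality as in \cite{dBD10}. In section
\ref{sec-loc} we construct the maximal solution by the truncation method of
\cite{dBD99,BM}. Global existence is proved in section \ref{sec-glob}. In the
critical case we first show, by a control argument and the Girsanov Theorem, that
each initial condition disperses with positive probability. An induction on the
mass, in the manner of \cite{KM,TVZ}, makes this uniform, and the Markov property
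turns it into an almost sure statement.

We do not treat $\alpha>4/d$, and our constants in the critical case are not
explicit.

\smallskip
\textbf{Notation.} Throughout, $0<\alpha\le4/d$, $F(z)=\lambda|z|^\alpha z$,
$r=2+4/d$, and $r'$ is the conjugate exponent. The norm of $L^p=L^p(\R^d;\C^2)$ is
$|\cdot|_p$. For a time interval $I$, $L^p(I)$ stands for $L^p(I\times\R^d;\C^2)$,
and $Y(I)=C_b(I;L^2)\cap L^r(I)$ carries the sum of the two norms. We put
$U_t=e^{it\Delta}$, $D=-i\nabla$ and $\Pi_N=\chi(D/N)$, where $\chi\in C_c^\infty$,
$0\le\chi\le1$ and $\chi=1$ on the unit ball. The time at which a process reaches
a level is $+\infty$ if it never does. Constants $c,C>0$ may depend on
$d,\gamma,\lambda,\alpha$.

\section{The polarization multiplier}\label{sec-mult}

\subsection{Definition and a symmetry}

\begin{assumption}
The filtration $\mathbb F=(\cF_t)$ on $(\Omega,\cF,\PP)$ is complete and right
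continuous, and $W=(W_1,W_2,W_3)$ is a standard $\mathbb F$-Brownian motion in
$(\R^d)^3$.
\end{assumption}

For $\xi\in\R^d$ let $R_t(\xi)$ solve
$dR_t=-i\sqrt\gamma\sum_k\sigma_kR_t\circ d(\xi\cdot W_k)$ with $R_0=\mathrm{Id}$,
that is
\begin{equation}\label{R}
dR_t(\xi)=-i\sqrt\gamma\sum_k\sigma_kR_t(\xi)\,\xi\cdot dW_k
-\tfrac32\gamma|\xi|^2R_t(\xi)\,dt .
\end{equation}
It takes values in $SU(2)$, and we choose a version continuous in $(t,\xi)$. By
Brownian scaling, $R_t(\cdot)$ has the law of $R_1(\sqrt t\,\cdot)$. We will use
that the complex conjugate of an entry of a matrix in $SU(2)$ is, up to sign, an
entry of the same matrix.

A \emph{control} is a deterministic Lipschitz function $h:\R_+\to(\R^d)^3$ which
vanishes at $0$ and is eventually constant. We denote by $\PP_h$ the Girsanov
measure under which $W-h$ is a Brownian motion, and by $\E_h$ its expectation.
It is equivalent to $\PP$.

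The formula \eqref{second} below is familiar in the theory of polarization mode
dispersion.

\begin{lemma}\label{lem-gal}
Fix $\eta\in\R^d$. Then $\tilde R_t(\xi)=R_t(\eta)^*R_t(\xi+\eta)$ solves
\eqref{R}, with $W$ replaced by an $\mathbb F$-Brownian motion $\tilde W$ which
does not depend on $\xi$. Moreover,
\begin{equation}\label{second}
\E|R_t(D)g|^2=e^{\frac32\gamma t\Delta}\big(|g|^2\big)\quad\text{a.e. in }\R^d,
\qquad g\in L^2 .
\end{equation}
\end{lemma}

\begin{proof}
Write $R_t(\eta)^*\sigma_kR_t(\eta)=\sum_lO_{kl}(t)\sigma_l$ with $O(t)\in SO(3)$.
By L\'evy's Theorem, $\tilde W_l=\sum_k\int_0^\cdot O_{kl}\,dW_k$ defines a
Brownian motion. By the It\^o formula, the martingale part of $d\tilde R_t(\xi)$
is $-i\sqrt\gamma\sum_l\sigma_l\tilde R_t(\xi)\,\xi\cdot d\tilde W_l$, and its
drift is
\[
-\tfrac32\gamma\big(|\eta|^2+|\xi+\eta|^2-2\eta\cdot(\xi+\eta)\big)\tilde R_t(\xi)
=-\tfrac32\gamma|\xi|^2\tilde R_t(\xi).
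\]
In particular $\E[R_t(\eta)^*R_t(\xi)]=e^{-\frac32\gamma t|\xi-\eta|^2}\mathrm{Id}$,
which gives \eqref{second}.
\end{proof}

\subsection{A spectral gap}

Let $\sigma_k^{(j)}$ denote $\sigma_k$ acting on the $j$-th factor of
$(\C^2)^{\otimes n}$. For $a\in\R^n$ put
\[
L_k(a)=\sum_{j=1}^na_j\sigma_k^{(j)},\qquad |L(a)v|^2=\sum_{k=1}^3|L_k(a)v|^2 .
\]
These matrices are hermitian, and $L_k(a)$ commutes with $L_k(b)$. If $ab$ is the
coordinatewise product, then $[L_1(a),L_2(b)]=2iL_3(ab)$, and likewise after
cyclic permutations.

\begin{lemma}\label{lem-gap}
If $n$ is odd, there is $c_n>0$ such that $|L(a)v|\ge c_n|v|\min_j|a_j|$ for all
$a$ and $v$.
\end{lemma}

\begin{proof}
We argue by induction on $n$. By homogeneity and compactness, it is enough to
prove the inequality for $a$ near a given unit vector $b$, with a constant
depending on $b$. Let $\Gamma_0=\{j:b_j=0\}$ and let $\Gamma_1,\dots,\Gamma_m$ be
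the other level sets of $j\mapsto b_j$. Let $P$ be the orthogonal projection onto
$\bigcap_k\ker L_k(b)$. The commutation relations give $L_k(b^l)P=0$ for all
$l\ge1$. For $\nu\ge1$ the indicator $1_{\Gamma_\nu}$ is a polynomial in $b$
without constant term, so
\begin{equation}\label{singlet}
L_k(1_{\Gamma_\nu})P=0=PL_k(1_{\Gamma_\nu}),\qquad \nu\ge1 .
\end{equation}
Write $v=v_0+v_1$ with $v_0=Pv$; then $|L(b)v_1|\ge c|v_1|$. Since
$L_k(b)L_k(a)v_0=0$,
\[
\Re\sum_k\langle L_k(a)v,L_k(b)v_1\rangle
=\Re\sum_k\langle L_k(a)v_1,L_k(b)v_1\rangle\ge(c^2-C|a-b|)\,|v_1|^2 .
\]
Hence $|v_1|\le C|L(a)v|$ for $a$ near $b$.

If some $\Gamma_\nu$ with $\nu\ge1$ has odd cardinality, the eigenvalues of
$L_3(1_{\Gamma_\nu})$ are odd integers. Then $P=0$ by \eqref{singlet} and we are
done. This covers $n=1$. Otherwise the cardinality of $\Gamma_0$ is odd and less
than $n$. For $j\in\Gamma_\nu$, $\nu\ge1$, we have
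$2i\sigma_3^{(j)}=[L_1(1_{\Gamma_\nu}),\sigma_2^{(j)}]$ and its cyclic
permutations, so $P\sigma_k^{(j)}P=0$ by \eqref{singlet}. For $j\in\Gamma_0$,
$\sigma_k^{(j)}$ commutes with $P$. Therefore $PL_k(a)v_0=L_k(a1_{\Gamma_0})v_0$,
and the induction hypothesis on the factors in $\Gamma_0$ gives
\[
c|v_0|\min_j|a_j|\le|L(a1_{\Gamma_0})v_0|\le|L(a)v_0|\le|L(a)v|+C|v_1|
\le C|L(a)v| .\qedhere
\]
\end{proof}

For $\xi=(\xi_1,\dots,\xi_n)\in(\R^d)^n$ we put $\xi_0=0$ and
\[
T_t(\xi)=R_t(\xi_1)\otimes\dots\otimes R_t(\xi_n),\qquad
\iso(\xi)=\max_{1\le l\le n}\ \min_{0\le j\le n,\,j\ne l}|\xi_l-\xi_j| .
\]
Thus $\iso(\xi)$ is large as soon as one frequency is isolated.

\begin{proposition}\label{prop-decor}
For each $n\ge1$ there is $c>0$ such that
$\|\E_hT_t(\xi)\|\le e^{-ct\iso(\xi)^2}$ for all $t$, all $\xi$ and all
controls $h$.
\end{proposition}

\begin{proof}
Let $\xi^m\in\R^n$ consist of the $m$-th coordinates of $\xi_1,\dots,\xi_n$. Then
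$dT_t=-i\sqrt\gamma\sum_{k,m}L_k(\xi^m)T_t\circ dW_k^m$, so that
\[
\frac{d}{dt}\E_hT_t=-\Big(\cA(\xi)+i\sqrt\gamma\sum_{k,m}\dot h_k^mL_k(\xi^m)\Big)\E_hT_t,
\qquad \cA(\xi)=\frac\gamma2\sum_{k,m}L_k(\xi^m)^2 .
\]
The term containing $h$ is skew-hermitian, so it suffices to show that
$\cA(\xi)\ge c\,\iso(\xi)^2$.

There is a unit vector $e$ with $|e\cdot\xi_j|\ge c|\xi_j|$ for all $j$, since $n$
thin equatorial bands cannot cover the sphere. Put $a_j=e\cdot\xi_j$. Then
$|L_k(a)v|^2\le\sum_m|L_k(\xi^m)v|^2$, and Lemma \ref{lem-gap} gives
\begin{equation}\label{odd}
\|\E T_t(\xi)\|=\|e^{-t\cA(\xi)}\|\le\exp\big(-ct\min_{1\le j\le n}|\xi_j|^2\big)
\qquad\text{if $n$ is odd.}
\end{equation}
For general $n$, let $l$ realize the maximum in $\iso(\xi)$ and apply Lemma
\ref{lem-gal} with $\eta=\xi_l$. We have
\[
R_t(\xi_l)=\tilde R_t(-\xi_l)^*,\qquad
R_t(\xi_j)=\tilde R_t(-\xi_l)^*\tilde R_t(\xi_j-\xi_l)\quad(j\ne l).
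\]
Thus each entry of $T_t(\xi)$ is a signed sum of $2^{n-1}$ entries of a tensor
product of $2n-1$ matrices $\tilde R_t(\zeta)$, all with $|\zeta|\ge\iso(\xi)$.
By \eqref{odd}, $\|e^{-t\cA(\xi)}\|\le Ce^{-ct\iso(\xi)^2}$ for all $t$. As
$\cA(\xi)$ is hermitian, letting $t\to\infty$ gives the claim.
\end{proof}

\subsection{A Khintchine inequality}

The main result of this section plays the role that the Kahane--Khintchine
inequality has in \cite{BM}.

\begin{theorem}\label{thm-Kh}
There is $C$ such that for all $t>0$, all $g\in L^2$ and all controls $h$,
\begin{align}
\E_h|R_t(D)g|_r^r&\le Ct^{-1}|g|_2^r,\label{Kh1}\\
\E|R_t(D)g|_r^{2r}&\le C|g|_r^{2r}.\label{Kh2}
\end{align}
\end{theorem}

\begin{proof}
\textbf{Step 1.} We claim that for every even $n$,
\begin{equation}\label{even}
\E_h|R_t(D)g(x)|^n\le C_nt^{-nd/4}|g|_2^n\ \text{ for a.e. }x,\qquad
\E_h|R_t(D)g|_n^n\le C_nt^{-(n-2)d/4}|g|_2^n .
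\end{equation}
By density we may take $g$ in the Schwartz class. Expand the $n$-th power as a
Fourier integral. By Proposition \ref{prop-decor}, the two left hand sides are at
most a constant times the integral of $e^{-ct\iso(\xi)^2}\prod_j|\hat g(\xi_j)|$,
respectively over $(\R^d)^n$ and over the subspace $\sum_j(-1)^j\xi_j=0$. By
scaling, it suffices to bound these integrals for $t=1$.

For $q\in\Z^d$ let $a_q$ be the $L^2$ norm of $\hat g$ on $q+[0,1)^d$. Fix
$\mathbf q=(q_1,\dots,q_n)$. By the Cauchy--Schwarz and Young inequalities, the
product of the corresponding cubes contributes at most
$Ce^{-c\iso(\mathbf q)^2}\prod_ja_{q_j}$ to either integral. It is therefore
enough to check that
\begin{equation}\label{count}
\sum_{\iso(\mathbf q)\le\rho}\ \prod_{j=1}^na_{q_j}\le C\rho^{nd}\|a\|_{\ell^2}^n,
\qquad\rho\ge1 .
\end{equation}
Join $j,l\in\{0,\dots,n\}$ when $|q_j-q_l|\le\rho$, with $q_0=0$, and sort the
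terms according to the partition into connected components. Within a component
all distances are at most $n\rho$. A component not containing $0$ has $k\ge2$
elements, and by H\"older's inequality it contributes a factor at most
$C\rho^{(k-1)d}\|a\|_{\ell^k}^k$. Each nonzero index in the component of $0$
contributes at most $C\rho^d\|a\|_{\ell^\infty}$. This proves \eqref{count} and
\eqref{even}.

Since $2<r\le6$ and $(r-2)d/4=1$, H\"older's inequality between $n=2$ and $n=6$
gives \eqref{Kh1}.

\textbf{Step 2.} In \eqref{Kh2} we may take $t=1$. Let $g_q$ be the restriction of
$g$ to $q+[0,1)^d$. By \eqref{second}, the $L^2(\Omega)$ norm of $R_1(D)g_q(x)$ is
at most $Ce^{-c|x-q|^2}|g_q|_2$. By \eqref{even}, its $L^{14}(\Omega)$ norm is at
most $C|g_q|_2$. As $2r\le12$, interpolation yields
\[
\|R_1(D)g(x)\|_{L^{2r}(\Omega)}\le C\sum_qe^{-c|x-q|^2}|g_q|_2 .
\]
The $L^r(\R^d)$ norm of the right hand side is at most
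$C(\sum_q|g_q|_2^r)^{1/r}\le C|g|_r$. Minkowski's integral inequality now gives
\eqref{Kh2}.
\end{proof}

\section{Stochastic Strichartz estimates}\label{sec-Str}

\subsection{Deterministic estimates}

Let $\cG$ be the group of unitary operators on $L^2$ generated by the
translations, the modulations $f\mapsto e^{ix\cdot\eta}f$ and the dilations
$f\mapsto\nu^{d/2}f(\nu\,\cdot)$. We need three known facts. The first is from
\cite{Str}, the second from \cite{CS,KPV}, and the third from \cite{MV,CaK,BV};
see also \cite[Section 4]{KV}.

\begin{theorem}\label{thm-det}
\textup{(i)} $\|Uf\|_{L^r(\R)}\le C|f|_2$.

\textup{(ii)} $\|(1+|x|)^{-1}|D|^{1/2}Uf\|_{L^2(\R)}\le C|f|_2$.

\textup{(iii)} Let $(f_n)$ be bounded in $L^2(\R^d;\C)$. Along a subsequence,
there are $\phi^j\in L^2(\R^d;\C)$, possibly zero, $g_n^j\in\cG$ and $t_n^j\in\R$
such that $(g_n^jU_{t_n^j})^{-1}f_n\weak\phi^j$ for each $j\ge1$, and
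\[
\lim_{m\to\infty}\limsup_{n\to\infty}
\Big\|U\Big(f_n-\sum_{j\le m}g_n^jU_{t_n^j}\phi^j\Big)\Big\|_{L^r(\R)}=0 .
\]
\end{theorem}

\subsection{Homogeneous estimates}

The propagator of the linear part of \eqref{eq} is
\[
S(t,s)=R_t(D)R_s(D)^*U_{t-s},\qquad S(t):=S(t,0).
\]
It is unitary and strongly continuous on every Sobolev space $H^m$. If $\tau$ is
a finite stopping time, $S(\tau+\cdot,\tau)$ is the propagator driven by
$W(\tau+\cdot)-W(\tau)$. Under $\PP_h$ and given $\cF_\tau$, this is a Brownian
motion with the non-random drift $\dot h(\tau+\cdot)$. Hence \eqref{Kh1} and the
estimates below also hold from time $\tau$, conditionally on $\cF_\tau$, for
$\cF_\tau$-measurable data. We put
\[
\Lambda(f)=\int_0^\infty\min\big\{|U_tf|_r^r,\ t^{-1}|f|_2^r\big\}\,dt,\qquad
[z]_T^2=\int_0^T\!\!\int_{\R^d}e^{-|x|^2}|z(t,x)|^2\,dx\,dt .
\]

\begin{proposition}\label{prop-hom}
Let $f\in L^2$, $T<\infty$, and let $h$ be a control with $|\dot h|\le b$. Then
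\begin{align}
\E\|Sf\|_{L^r(\R_+)}^r&\le C\Lambda(f)\le C\|Uf\|^r_{L^r(\R_+)}\le C|f|_2^r,\label{hom}\\
\E_h\|Sf\|_{L^r(0,T)}^r&\le C\log(2+b^2T)\,|f|_2^r,\label{homh}\\
\E[(1-\Pi_N)Sf]_T^2&\le C_TN^{-1}|f|_2^2 .\label{smooth}
\end{align}
\end{proposition}

\begin{proof}
Apply Theorem \ref{thm-Kh} to $g=U_tf$ and integrate in $t$; with Theorem
\ref{thm-det}(i) this gives \eqref{hom}. For $t\le b^{-2}$, the density of $\PP_h$
on $\cF_t$ has second moment at most $e$. So \eqref{Kh2} and the Cauchy--Schwarz
inequality give $\E_h|S(t)f|_r^r\le C|U_tf|_r^r$. Using \eqref{Kh1} for
$t>b^{-2}$, we get \eqref{homh}. Finally,
$e^{\frac32\gamma t\Delta}e^{-|x|^2}\le C_T(1+|x|)^{-2}$ for $t\le T$, so
\eqref{smooth} follows from \eqref{second} and Theorem \ref{thm-det}(ii).
\end{proof}

The next lemma expresses that the noise destroys waves which are prepared to
focus at a late time. Note that $\cG$ contains no time translations.

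\begin{lemma}\label{lem-inv}
Let $(f_n)$ be bounded in $L^2$, and suppose that $g_nf_n\weak0$ for every
sequence $(g_n)$ in $\cG$. Then $\E\|Sf_n\|^r_{L^r(\R_+)}\to0$.
\end{lemma}

\begin{proof}
It suffices to argue along a subsequence, and for each of the two components of
$f_n$ separately. Apply Theorem \ref{thm-det}(iii). If $(t_n^j)_n$ has a bounded
subsequence, the hypothesis forces $\phi^j=0$. Otherwise $|t_n^j|\to\infty$. As
$\Lambda$ is invariant under $\cG$, dominated convergence then gives
\[
\Lambda(g_n^jU_{t_n^j}\phi^j)\le
\int_\R\min\big\{|U_s\phi^j|_r^r,\ |s-t_n^j|^{-1}|\phi^j|_2^r\big\}\,ds\to0 .
\]
We conclude by applying \eqref{hom} to each profile and to the remainder.
\end{proof}

\subsection{Inhomogeneous estimates}

The only probabilistic property of $S$ that we use now is the following one.

\begin{assumption}\label{ass-hom}
$\Q$ is a probability measure equivalent to $\PP$, $I$ is a closed interval with
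endpoints $0\le t_0<t_1\le\infty$, and $\kappa\ge1$. For every stopping time
$\tau$ with values in $I$ and every $\cF_\tau$-measurable $f:\Omega\to L^2$,
\[
\E_\Q\big[\,\|S(\cdot,\tau)f\|^r_{L^r(\tau,t_1)}\,\big|\,\cF_\tau\big]\le\kappa^r|f|_2^r .
\]
\end{assumption}

By Proposition \ref{prop-hom}, it holds for $\Q=\PP$ and $I=\R_+$ with $\kappa=C$.
It also holds for $\Q=\PP_h$ with $\kappa^r=C\log(2+b^2|I|)$. We put
\[
JG(t)=\int_{t_0}^tS(t,s)G(s)\,ds ,
\]
with $t_0=0$ unless otherwise stated. Since $L^{r'}\subset H^{-1}$, this is a
pathwise Bochner integral in $H^{-1}$. The next lemma holds for each fixed
$\omega$.

\begin{lemma}\label{lem-mass}
Let $f\in L^2$ and $G\in L^{r'}(I)+L^1(I;L^2)$. If $w=S(\cdot,t_0)f+JG$ belongs to
$L^r(I)$, then $w\in Y(I)$ and
$|w(t)|_2^2=|f|_2^2+2\,\Re\int_{t_0}^t\langle G,w\rangle\,ds$.
\end{lemma}

\begin{proof}
Since $S$ is unitary, the identity holds for $(\Pi f,\Pi G,\Pi w)$ when
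$\Pi=\Pi_N$ or $\Pi=\Pi_N-\Pi_{N'}$. The second choice shows that $(\Pi_Nw)$ is a
Cauchy sequence in $C_b(I;L^2)$. We then let $N\to\infty$ in the first.
\end{proof}

\begin{theorem}\label{thm-inh}
Let Assumption \ref{ass-hom} hold and let $G$ be progressively measurable. Then
\begin{align}
\E_\Q\|JG\|_{Y(I)}&\le C\kappa^2\,\E_\Q\|G\|_{L^{r'}(I)},\label{inh}\\
\E_\Q\|JG\|_{Y(I)}&\le2\kappa\,\E_\Q\|G\|_{L^1(I;L^2)},\label{inh2}
\end{align}
where $C$ depends only on $d$. If $\|G\|_{L^{r'}(I)}\le a$ a.s.\ for a constant
$a$, then also
\begin{equation}\label{inh3}
\E_\Q\|JG\|^r_{L^r(I)}\le(C\kappa^2a)^r\,\Q(G\ne0).
\end{equation}
\end{theorem}

\begin{proof}
\textbf{Step 1.} We prove \eqref{inh3}, for which we may assume $t_1<\infty$. Fix
$\Pi=\Pi_N$ and let $\|\cdot\|_*$ be the norm of $L^r(\Omega,\Q;L^r(I))$. Let $A$
be the least constant such that
\[
\|\Pi^2JG\|_*\le A\,a\,\Q(G\ne0)^{1/r}
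\]
for all $a$ and $G$ as in the statement. It is finite, because $\Pi$ maps $L^{r'}$
to $L^2$ and $L^2$ to $L^r$.

Take $a=1$ and put $p=\Q(G\ne0)$. Let $\tau$ be the minimum of $t_1$ and the time
at which $\int_{t_0}^t|G|_{r'}^{r'}ds$ reaches $1/2$. Both $G_1=1_{\{t\le\tau\}}G$
and $G_2=G-G_1$ have norm at most $2^{-1/r'}$, and
\[
\Pi^2JG=\big(1_{\{t\le\tau\}}\Pi^2JG_1+1_{\{t>\tau\}}\Pi^2JG_2\big)
+1_{\{t>\tau\}}S(t,\tau)\Pi^2JG(\tau).
\]
The two terms in the bracket have disjoint supports, so the bracket has norm at
most $2^{1/r-1/r'}Ap^{1/r}$. The last term is a free wave with
$\cF_\tau$-measurable data, and
\[
|\Pi^2JG(\tau)|_2^2\le|\Pi JG(\tau)|_2^2
=2\,\Re\int_{t_0}^\tau\langle G,\Pi^2JG\rangle\,ds
\le2\cdot1_{\{G\ne0\}}\|\Pi^2JG\|_{L^r(I)} .
\]
By the Cauchy--Schwarz inequality, $\E_\Q|\Pi^2JG(\tau)|_2^r\le(2A)^{r/2}p$. So by
Assumption \ref{ass-hom} the last term has norm at most $\kappa\sqrt{2A}\,p^{1/r}$.
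We have shown that
\[
A\le2^{1/r-1/r'}A+\kappa\sqrt{2A}.
\]
As $r>r'$, this gives $A\le C\kappa^2$. Letting $N\to\infty$ proves \eqref{inh3}.

\textbf{Step 2.} For $j\in\Z$ let $\tau_j$ be the time at which
$\|G\|_{L^{r'}(t_0,t)}$ reaches $2^j$, and put $G^j=1_{(\tau_j,\tau_{j+1}]}G$. The
norm of $G^j$ is at most $2^{j+1}$, and $G^j=0$ unless $\|G\|_{L^{r'}(I)}\ge2^j$.
By \eqref{inh3} and H\"older's inequality,
\[
\E_\Q\|JG\|_{L^r(I)}\le C\kappa^2\sum_{j\in\Z}2^j\,\Q\big(\|G\|_{L^{r'}(I)}\ge2^j\big)
\le C\kappa^2\,\E_\Q\|G\|_{L^{r'}(I)} .
\]
Lemma \ref{lem-mass} gives the continuity of $JG$ and the bound
$\sup_I|JG|_2\le\|G\|_{L^{r'}(I)}+\|JG\|_{L^r(I)}$. This proves \eqref{inh}.
Finally, $JG$ is the integral over $s\in I$ of the free waves
$1_{\{t\ge s\}}S(t,s)G(s)$, so \eqref{inh2} follows from Minkowski's inequality.
\end{proof}

For stochastic convolutions, the argument of \cite[Section 3]{BM} can now be
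followed directly.

\begin{proposition}\label{prop-Z}
Let $B$ be an $L^2$-valued Wiener process independent of $W$, and put
$Z(t)=S(t)\int_0^tS(s)^*\,dB(s)$. Then
$\E\|Z\|^r_{Y(0,T)}\le C\big(T\,\E|B(1)|_2^2\big)^{r/2}$.
\end{proposition}

\begin{proof}
Write $B=\sum_j\phi_jB_j$ with independent real Brownian motions $B_j$ and
$\sum_j|\phi_j|_2^2=\E|B(1)|_2^2$. Conditionally on $W$, the process $Z$ is the
stochastic integral $\sum_j\int_0^T1_{[s,T]}S(\cdot,s)\phi_j\,dB_j(s)$ in the space
$L^r(0,T)$, which has martingale type $2$. Let $(\beta_j)$ be a standard Gaussian
sequence independent of $W$. The Burkholder inequality in that space, Jensen's
inequality and \eqref{hom} give
\[
\E\|Z\|_{L^r(0,T)}^r\le CT^{\frac r2-1}\int_0^T
\E\Big\|S(\cdot,s)\sum_j\beta_j\phi_j\Big\|^r_{L^r(s,T)}ds
\le CT^{\frac r2}\,\E\Big|\sum_j\beta_j\phi_j\Big|_2^r .
\]
The Kahane--Khintchine inequality bounds the last expectation. The supremum of
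$|Z|_2$ is bounded by the Burkholder inequality in $L^2$.
\end{proof}

\section{Existence of a local maximal solution}\label{sec-loc}

\begin{definition}
Let $\rho$ be a stopping time. A progressively measurable process $u$ is a
solution of \eqref{eq} on $[0,\rho]$ if, almost surely and for every $T<\infty$,
$u\in Y([0,\rho\wedge T])$ and $u=Su_0+iJF(u)$ on $[0,\rho\wedge T]$. It is global
if $\rho=\infty$ a.s.
\end{definition}

By the It\^o product rule applied at each frequency, the integral equation is
equivalent to the It\^o form of \eqref{eq} in $H^{-2}$. Since $H^1\subset L^r$, the
local $H^1$ solutions of \cite{dBG} are solutions in this sense.

\subsection{The truncated equation}

Write $F=F_1+F_2$ with $F_1(0)=F_2(0)=0$ and
\[
|F_1(z)-F_1(z')|\le\ell|z-z'|,\qquad
|F_2(z)-F_2(z')|\le\mu(|z|+|z'|)^{4/d}|z-z'| .
\]
If $\alpha=4/d$ we take $F_1=0$ and $\ell=0$. If $\alpha<4/d$ we obtain $F_1$ by
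cutting off $F$ smoothly at a large radius, and then $\mu$ is as small as we wish.

Let $\tau\le\tau'\le\tau+T$ be stopping times, and let $u,v$ be progressively
measurable with $L^r(\tau,\tau')$ norms at most $K$. Since $(1+4/d)r'=r$,
H\"older's inequality and Theorem \ref{thm-inh} give
\begin{equation}\label{lip}
\E\big\|J\big(1_{[\tau,\tau']}(F(u)-F(v))\big)\big\|_{Y(\R_+)}
\le C_1(\ell T+\mu K^{4/d})\,\E\|u-v\|_{Y(\tau,\tau')},
\end{equation}
with the convention $0\cdot\infty=0$. Put $\theta(s)=\min\{1,(2-s)^+\}$ and
\[
F^K(u)=F_1(u)+\theta_uF_2(u),\qquad \theta_u(t)=\theta\big(\|u\|_{L^r(0,t)}/K\big).
\]
After enlarging $C_1$, inequality \eqref{lip} holds on $[0,T]$ for $F^K$ in place
of $F$, with no bound on $u$ and $v$. Indeed, fix $\omega$ and suppose that the
norm of $u$ reaches $2K$ no later than that of $v$. In the decomposition
\[
\theta_uF_2(u)-\theta_vF_2(v)=\theta_u\big(F_2(u)-F_2(v)\big)+(\theta_u-\theta_v)F_2(v),
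\]
the first term is supported where both norms are at most $2K$. The second is
supported where the norm of $v$ is at most $2K$, and
$|\theta_u-\theta_v|\le\|u-v\|_{L^r(0,T)}/K$.

We call the pair $(K,T)$ \emph{small} if $C_1(\ell T+\mu K^{4/d})\le\frac12$ for
some splitting of $F$. If $\alpha=4/d$, then $(K,\infty)$ is small for some $K>0$.
If $\alpha<4/d$, then for every $K$ there is $T>0$ such that $(K,T)$ is small.

\begin{lemma}\label{lem-stab}
Let $K>0$ and $T\le\infty$, with $T<\infty$ if $\alpha<4/d$. Let $\rho\le T$ be a
stopping time. Let $u,v$ be progressively measurable, with $L^r(0,\rho)$ norms at
most $K$ and $\E\|u-v\|_{Y(0,\rho)}<\infty$. Then
\[
\E\|u-v\|_{Y(0,\rho)}\le C_{K,T}\,\E\big\|u-v-iJ\big(F(u)-F(v)\big)\big\|_{Y(0,\rho)} .
\]
\end{lemma}

\begin{proof}
Let $\eps$ be the expectation on the right, and fix a small pair $(K_0,T_0)$, with
$T_0=\infty$ if $\alpha=4/d$. Cut $[0,\rho]$ at stopping times into $m=m(K,T)$
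consecutive intervals of length at most $T_0$, on which both $L^r$ norms are at
most $K_0$. Let $a_j$ be the expected $Y$ norm of $u-v$ on the $j$-th interval. By
\eqref{lip}, $a_j\le\eps+\frac12\sum_{l\le j}a_l$, and hence $a_j\le2^j\eps$.
\end{proof}

\subsection{The maximal solution}

\begin{theorem}\label{thm-loc}
Let $f\in L^2$. There are stopping times $\tau_j\uparrow\tau_\infty$ and a process
$u=u^f$ which solves \eqref{eq} with $u_0=f$ on each $[0,\tau_j]$, and such that
\begin{equation}\label{alt}
\|u\|_{L^r(0,\tau_\infty)}=\infty\quad\text{a.s. on }\{\tau_\infty<\infty\}.
\end{equation}
Every solution with initial condition $f$ is a restriction of $u$, and
$|u(t)|_2=|f|_2$ for $t<\tau_\infty$. If $f\in H^1$, then
$u\in C([0,\tau_\infty);H^1)$ a.s.
\end{theorem}

\begin{proof}
Fix a small pair $(K,T)$. The map $v\mapsto Sf+iJF^K(v)$ is a
$\frac12$-contraction on progressively measurable processes, for the norm
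$\E\|v\|_{Y(0,T)}$. By \eqref{hom}, its fixed point satisfies
\begin{equation}\label{fixed}
\E\|v\|_{Y(0,T)}\le2\,\E\|Sf\|_{Y(0,T)}\le C_0|f|_2,
\end{equation}
with $C_0$ independent of $(K,T)$. Let $\tau_1$ be the minimum of $T$ and the time
at which $\|v\|_{L^r(0,t)}$ reaches $K$. Then $v$ is a solution on $[0,\tau_1]$. It
preserves the mass by Lemma \ref{lem-mass}, since $\Re\langle iF(v),v\rangle=0$.
Where $\tau_1<\infty$, we repeat the construction from $v(\tau_1)$ with the
Brownian motion $W(\tau_1+\cdot)-W(\tau_1)$, and so on. On $\{\tau_\infty<\infty\}$
all but finitely many steps have $L^r$ norm $K$, which gives \eqref{alt}.
Uniqueness follows from Lemma \ref{lem-stab} by stopping.

Let $f\in H^1$ and let $\rho<\tau_\infty$ be a bounded stopping time such that
$\|u\|_{L^r(0,\rho)}$ is bounded. Lemma \ref{lem-stab}, applied to $u$ and to its
translate by $y\in\R^d$, gives $\E\|u(\cdot,\cdot+y)-u\|_{Y(0,\rho)}\le C|y|$. By
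Fatou's Lemma, $\nabla u\in L^\infty(0,\rho;L^2)\cap L^r(0,\rho)$ a.s. Hence
$\nabla F(u)\in L^{r'}(0,\rho)+L^1(0,\rho;L^2)$, and $\nabla u$ is continuous in
$L^2$ by Lemma \ref{lem-mass}.
\end{proof}

The Picard iterates converge almost surely, so $u^f$ is a measurable function of
$(f,W)$, and the same function gives the solution for data independent of $W$. By
uniqueness we obtain the \emph{Markov property}: for a stopping time $\tau$, on
$\{\tau<\tau_\infty\}$, the conditional law of $u(\tau+\cdot)$ given $\cF_\tau$ is
the law of $u^f$ at $f=u(\tau)$.

\section{Existence of a global solution}\label{sec-glob}

\subsection{Subcritical powers}

The following theorem contains the case $d=1$, $\alpha=2$ studied in \cite{dBG}.

\begin{theorem}\label{thm-sub}
Let $\gamma>0$, $\lambda\in\R$ and $0<\alpha<4/d$. For every $u_0\in L^2$, equation
\eqref{eq} has a unique global solution. Its mass is constant, and its paths are
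continuous in $H^1$ if $u_0\in H^1$.
\end{theorem}

\begin{proof}
Let $M>|u_0|_2^2$. In the proof of Theorem \ref{thm-loc}, use a small pair $(K,T)$
with $K=4C_0\sqrt M$. By \eqref{fixed},
\begin{equation}\label{34}
\PP\big(\tau_\infty>T,\ \|u^f\|_{L^r(0,T)}<K\big)\ge\tfrac34\qquad\text{if }|f|_2^2\le M .
\end{equation}
As the mass is preserved, $\PP(\tau_{j+1}=\tau_j+T\,|\,\cF_{\tau_j})\ge\frac34$ for
every $j$. The conditional Borel--Cantelli Lemma gives $\tau_\infty=\infty$ a.s.
\end{proof}

\subsection{The critical power: preliminaries}

Until Theorem \ref{thm-crit} has been proved, we take $\alpha=4/d$ and put
\[
\cN(f)=\|u^f\|_{L^r(0,\tau_\infty)}\in[0,\infty].
\]
By \eqref{alt}, $\tau_\infty=\infty$ on $\{\cN(f)<\infty\}$.

\begin{lemma}\label{lem-sym}
For every $g\in\cG$, the random variables $\cN(gf)$ and $\cN(f)$ have the same law.
\end{lemma}

\begin{proof}
Translations commute with $S$ and $F$. If $u$ is a solution, then
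$\nu^{d/2}u(\nu^2t,\nu x)$ is a solution driven by $\nu^{-1}W(\nu^2\cdot)$. For
modulations, put
\[
(\Theta_tz)(x)=e^{-ix\cdot\eta-it|\eta|^2}R_t(\eta)^*z(x+2t\eta).
\]
This operator preserves the $L^p$ norms and commutes with $F$. Taking Fourier
transforms, we see that $\Theta_tS(t,s)=\tilde S(t,s)\Theta_s$, where $\tilde S$ is
driven by the Brownian motion $\tilde W$ of Lemma \ref{lem-gal}. So if $u$ starts
from $e^{ix\cdot\eta}f$, then $\Theta_tu(t)$ is the maximal solution starting from
$f$ and driven by $\tilde W$.
\end{proof}

\begin{lemma}\label{lem-small}
Let Assumption \ref{ass-hom} hold and put $\delta=c_0\kappa^{-d/2}$, where
$c_0=c_0(d,\lambda)>0$ is small enough. Let $u$ be the maximal solution starting at
time $t_0$ from a bounded $\cF_{t_0}$-measurable $f$. Let $\rho$ be the minimum of
$t_1$ and the time at which $\|u\|_{L^r(t_0,t)}$ reaches $\delta$. Then, with
$\eps=\E_\Q\|S(\cdot,t_0)f\|_{L^r(I)}$,
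\[
\Q\big(\|u\|_{L^r(t_0,\rho)}\ge\delta\big)\le2\eps/\delta,\qquad
\E_\Q\|u-S(\cdot,t_0)f\|_{Y(t_0,\rho)}\le\eps .
\]
In particular, there is $\delta_0>0$ such that
\begin{equation}\label{small}
\PP(\cN(f)\ge\delta_0)\le C\,\E\|Sf\|_{L^r(\R_+)}\le C\|Uf\|_{L^r(\R_+)},\qquad f\in L^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $a=\E_\Q\|u\|_{L^r(t_0,\rho)}\le\delta$. By \eqref{inh},
\[
\E_\Q\|u-S(\cdot,t_0)f\|_{Y(t_0,\rho)}\le C|\lambda|\kappa^2\delta^{4/d}a\le a/2 .
\]
Hence $a\le\eps+a/2$, that is $a\le2\eps$. All the claims follow.
\end{proof}

\subsection{Dispersion with positive probability}

We will spread a given function by means of a fast control. The estimate
\eqref{homh} loses a logarithm in the speed of the control. We compensate for this
by starting the control after a short period during which the nonlinearity is
small by a power, while the noise smooths the solution through \eqref{Kh1}.

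\begin{proposition}\label{prop-pos}
For every $\phi\in L^2$ we have $\PP(\cN(\phi)<\infty)>0$.
\end{proposition}

\begin{proof}
By \eqref{small} there is $\eps_0>0$ such that $\PP(\cN(f)<\infty)\ge\frac12$ for
all $f$ in the open set $\mathcal O=\{f\in L^2:\|Uf\|_{L^r(\R_+)}<\eps_0\}$. Put
$u=u^\phi$. By the Markov property and the equivalence of the measures, it suffices
to find a time $t$ and a control $h$ such that
\begin{equation}\label{goal}
\PP_h\big(\tau_\infty>t,\ u(t)\in\mathcal O\big)>0 .
\end{equation}

\textbf{Step 1. The control.} Let $P_k^\pm=\frac12(1\pm\sigma_k)$ and, for $a\in\R$,
\[
V_{k,a}f=e^{-ia\sigma_kD_1}f=P_k^+f(\cdot-ae_1)+P_k^-f(\cdot+ae_1).
\]
This operator commutes with $U$. As $a\to\infty$ the two terms separate, so that
\[
\|UV_{k,a}f\|^r_{L^r(\R_+)}\longrightarrow
\|P_k^+Uf\|^r_{L^r(\R_+)}+\|P_k^-Uf\|^r_{L^r(\R_+)} .
\]
Since $r>2$, a unit vector $z\in\C^2$ satisfies $|P_k^+z|^r+|P_k^-z|^r\le1$, with
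equality only if it is an eigenvector of $\sigma_k$. The Pauli matrices have no
common eigenvector. By compactness there is $\vartheta<1$ such that
\[
\frac13\sum_k\big(|P_k^+z|^r+|P_k^-z|^r\big)\le\vartheta|z|^r,\qquad z\in\C^2 .
\]
Hence, for every $f$, some $V_{k,a}$ multiplies $\|Uf\|^r_{L^r(\R_+)}$ by at most
$(1+\vartheta)/2$. Iterating, we find a finite product $V$ of such operators with
$V\phi\in\mathcal O$. Its symbol $V(\xi)$ is the value at time $1$ of the solution of
\[
\dot V_s=-i\sqrt\gamma\sum_k\big(\xi\cdot\dot h^0_k(s)\big)\sigma_kV_s,\qquad V_0=\mathrm{Id},
\]
for a piecewise linear $h^0:[0,1]\to(\R^d)^3$ with $h^0(0)=0$, having one linear
piece for each factor.

\textbf{Step 2. The starting time.} From now on constants may depend on $\phi$ and
$h^0$. Let $\rho_0>0$ be the time at which $\|u\|_{L^r(0,t)}$ reaches $1$, and put
$\bar u=1_{[0,\rho_0)}u$. Let $n\ge2$. Among the intervals $[jn^{-2},(j+1)n^{-2}]$,
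$0\le j<n$, there is one, say $[s_n,t_n]$, with $\E\|\bar u\|^r_{L^r(s_n,t_n)}\le1/n$.
We have
\[
f_n:=\bar u(t_n)=1_{\{\rho_0>t_n\}}\big(S(t_n,s_n)\bar u(s_n)+w_n\big),\qquad
w_n=i\int_{s_n}^{t_n}S(t_n,s)F(\bar u(s))\,ds,
\]
and $\E|w_n|_2\le Cn^{-1/r'}$ by \eqref{inh}. Since $t_n\le1/n$, we also have
$f_n\to\phi$ in $L^2$ a.s.

Put $t_n'=t_n+n^{-3}$ and $I_n=[t_n,t_n']$. Let $h^n(t)=h^0(n^3(t-t_n))$ on $I_n$,
extended by constants, and let $\Q_n=\PP_{h^n}$. Then $\Q_n=\PP$ on $\cF_{t_n}$, and
Assumption \ref{ass-hom} holds for $\Q_n$ and $I_n$ with $\kappa_n^r=C\log n$. By
\eqref{Kh1}, applied from time $s_n$,
\[
\E_{\Q_n}|S(t,s_n)\bar u(s_n)|_r^r\le Cn^2,\qquad t\in I_n .
\]
Consequently
\begin{equation}\label{epsn}
\eps_n:=\E_{\Q_n}\|S(\cdot,t_n)f_n\|_{L^r(I_n)}
\le Cn^{-1/r}+C\kappa_nn^{-1/r'}\le Cn^{-1/r}.
\end{equation}

\textbf{Step 3. Conclusion.} By \eqref{epsn}, $\eps_n\kappa_n^{d/2}\to0$. Apply
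Lemma \ref{lem-small} to the solution starting from $f_n$ at time $t_n$, which
equals $u$ on $\{\rho_0>t_n\}$. We obtain that $\Q_n(\tau_\infty>t_n')\to1$ and
that $|u(t_n')-S(t_n',t_n)f_n|_2\to0$ in $\Q_n$-probability.

Under $\Q_n$, the process $s\mapsto R_{t_n+sn^{-3}}(\xi)R_{t_n}(\xi)^*$,
$s\in[0,1]$, solves the Stratonovich equation for $R$ driven by $h^0+n^{-3/2}W'$,
where $W'$ is a Brownian motion. By the Gronwall Lemma, its final value tends to
$V(\xi)$ in mean square, for each $\xi$. By Plancherel's Theorem and dominated
convergence, $\E_{\Q_n}|S(t_n',t_n)\phi-V\phi|_2^2\to0$. Thus $u(t_n')\to V\phi$ in
$\Q_n$-probability, and \eqref{goal} holds with $t=t_n'$ and $h=h^n$ for $n$ large.
\end{proof}

\subsection{Initial data tending weakly to zero}

\begin{proposition}\label{prop-weak}
Let $f_n\weak0$ in $L^2$. Let $\rho_n$ be stopping times such that $u^{f_n}$ is a
solution on $[0,\rho_n]$ with $\|u^{f_n}\|_{L^r(0,\rho_n)}\le K$, and put
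$z_n=1_{[0,\rho_n]}u^{f_n}$. Then $[z_n]_T\to0$ in probability, for every $T<\infty$.
\end{proposition}

\begin{proof}
Constants may depend on $K$, $T$ and $\sup_n|f_n|_2$.

\textbf{Step 1.} Given $m\ge1$, cut $[0,\rho_n\wedge T]$ at stopping times
$s_0\le\dots\le s_m$ so that $\|z_n\|^r_{L^r(s_j,s_{j+1})}\le K^r/m$. On
$[s_j,s_{j+1}]$ write $z_n=S(\cdot,s_j)z_n(s_j)+w_j$. By \eqref{inh3},
$\E\|w_j\|^r_{L^r(s_j,s_{j+1})}\le Cm^{1-r}$. We use \eqref{smooth} for the $m$ free
waves, and the bound $[(1-\Pi_N)w]_T\le C\|w\|_{L^r(0,T)}$ for the rest. This gives
\[
\E[(1-\Pi_N)z_n]_T^2\le CmN^{-1}+Cm^{2(2-r)/r}.
\]
With $m=\lceil\sqrt N\rceil$ the right hand side is at most $CN^{-2\beta}$ for some
$\beta>0$. Hence the random variables
\[
H_n=\sup_{N\in2^{\mathbb N}}N^\beta[(1-\Pi_N)z_n]_T^2
\]
have bounded expectations.

\textbf{Step 2.} If the conclusion fails, there is $\eps>0$ such that infinitely
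many of the events $\{[z_n]_T\ge\eps,\ H_n\le1/\eps\}$ have probability at least
$\eps$. With positive probability, infinitely many of them occur. Fix such an
$\omega$, outside the exceptional null sets, and pass to the corresponding
subsequence. The rest of the argument is deterministic.

The functions
\[
y_n(t)=f_n+i\int_0^tS(s)^*F(z_n(s))\,ds=S(t\wedge\rho_n)^*z_n(t\wedge\rho_n)
\]
are bounded in $L^2$ and equicontinuous in $H^{-1}$ on $[0,T]$. Along a further
subsequence, $y_n(t)\weak y(t)$ in $L^2$ for all $t\le T$, and
$\rho_n\wedge T\to\rho$. Put $z=1_{[0,\rho)}Sy$. Then $z_n(t)\weak z(t)$ for
$t\in[0,T]\setminus\{\rho\}$, so that $\Pi_Nz_n\to\Pi_Nz$ pointwise and boundedly
for each $N$. As $H_n\le1/\eps$, it follows that $[z_n-z]_T\to0$.

Since $(z_n)$ is bounded in $L^r(0,T)$, we deduce that $z\in L^r(0,T)$ and that
$F(z_n)\weak F(z)$ in $L^{r'}(0,T)$. Testing the formula for $y_n$ against
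$\psi\in H^1$, for which $S\psi\in L^r(0,T)$, we find $z=iJF(z)$ on $[0,\rho)$. By
Lemma \ref{lem-mass}, $z=0$. This contradicts $[z]_T\ge\eps$.
\end{proof}

\subsection{Global existence at the critical power}

We come to the main result of the paper.

\begin{theorem}\label{thm-crit}
Let $\gamma>0$, $\lambda\in\R$ and $\alpha=4/d$. For every $u_0\in L^2$, equation
\eqref{eq} has a unique global solution $u$. Its mass is constant, and its paths are
continuous in $H^1$ if $u_0\in H^1$. For every $M<\infty$ there is $c_M>0$ such that
\begin{equation}\label{exp}
\sup_{|u_0|_2^2\le M}\E\exp\Big(c_M\int_0^\infty\!\!\int_{\R^d}|u|^{2+\frac4d}\,dx\,dt\Big)<\infty .
\end{equation}
Moreover, there is an $L^2$-valued random variable $u_+$ such that
$|u(t)-S(t)u_+|_2\to0$ a.s.\ as $t\to\infty$.
\end{theorem}

\begin{proof}
We call $M\ge0$ \emph{good} if there is $K>1$ such that $\PP(\cN(f)\le K)\ge1/K$
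whenever $|f|_2^2\le M$. By \eqref{small}, all small $M$ are good.

\textbf{Step 1.} Let $M$ be good and $|f|_2^2\le M$. Apply the Markov property at
the time $\inf\{t:\|u^f\|^r_{L^r(0,t)}>jK^r\}$, and use the conservation of mass.
By induction on $j$,
\begin{equation}\label{tail}
\PP\big(\cN(f)^r>jK^r\big)\le(1-1/K)^j,\qquad j\ge1 .
\end{equation}
This gives global existence and \eqref{exp} for such data.

\textbf{Step 2.} Suppose that the supremum $M_*$ of the good numbers is finite.
Then there are $f_n$ with
\begin{equation}\label{bad}
|f_n|_2^2\le M_*+1/n,\qquad\PP(\cN(f_n)\le n)<1/n,\qquad n\ge2 .
\end{equation}
By \eqref{small}, $\E\|Sf_n\|_{L^r(\R_+)}$ does not tend to $0$. By Lemma
\ref{lem-inv} there are $g_n\in\cG$ such that, along a subsequence, $g_nf_n$ has a
weak limit $\phi\ne0$. By Lemma \ref{lem-sym} we may replace $f_n$ by $g_nf_n$ in
\eqref{bad}. Then $\psi_n=f_n-\phi$ satisfies
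\[
\psi_n\weak0,\qquad\limsup_n|\psi_n|_2^2\le M_*-|\phi|_2^2<M_* .
\]
By Proposition \ref{prop-pos} and \eqref{tail}, there are $p>0$ and $K$ such that
$\PP(\cN(\phi)<K)\ge2p$, and $\PP(\cN(\psi_n)\ge K)\le p$ for large $n$.

Let $\rho$ be the time at which $\|u^\phi\|_{L^r(0,t)}$ reaches $K$. Let $\rho_n$ be
the minimum of $\rho$ and the corresponding time for $u^{\psi_n}$. Then
$\PP(\rho_n=\infty)\ge p$ for large $n$. Put
\[
v=1_{[0,\rho]}u^\phi,\qquad z_n=1_{[0,\rho_n]}u^{\psi_n},\qquad
G_n=F(v+z_n)-F(v)-F(z_n).
\]
We have $|G_n|\le C(|v|^\alpha|z_n|+|v||z_n|^\alpha)$. By Proposition
\ref{prop-weak}, along a subsequence $z_n\to0$ in $L^2_{\rm loc}(\R_+\times\R^d)$
a.s. As $(z_n)$ is bounded in $L^r(\R_+)$, it follows that $|z_n|^s\weak0$ in
$L^{r/s}$ for $0<s<r$. Since $v\in L^r(\R_+)$ and $(\alpha+1)r'=r$, we get
$\|G_n\|_{L^{r'}(\R_+)}\to0$ a.s. These norms are uniformly bounded, so their
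expectations tend to $0$ too.

Let $\rho_n'$ be the minimum of $\rho_n$ and the time at which
$\|u^{f_n}-v-z_n\|_{L^r(0,t)}$ reaches $1$. By \eqref{alt}, $u^{f_n}$ is a solution
on $[0,\rho_n']$, where its norm is at most $2K+1$. On that interval,
\[
v+z_n=Sf_n+iJF(v+z_n)-iJG_n .
\]
Therefore Lemma \ref{lem-stab} and \eqref{inh} yield
\[
\E\|u^{f_n}-v-z_n\|_{Y(0,\rho_n')}\le C_K\,\E\|G_n\|_{L^{r'}(\R_+)}\longrightarrow0 .
\]
Thus $\PP(\rho_n'=\rho_n)\to1$, and $\liminf_n\PP(\cN(f_n)\le2K+1)\ge p$. This
contradicts \eqref{bad}, so every $M$ is good.

\textbf{Step 3.} By \eqref{inh} and \eqref{exp},
\[
\E\sup_{t,t'\ge T}|S(t)^*u(t)-S(t')^*u(t')|_2\le C\,\E\|u\|_{L^r(T,\infty)}^{r-1}
\longrightarrow0\qquad\text{as }T\to\infty .
\]
The supremum is non-increasing in $T$, so it tends to $0$ a.s. This gives
$u_+=\lim_{t\to\infty}S(t)^*u(t)$. The remaining statements are in Theorem
\ref{thm-loc}.
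\end{proof}

Since the bounds depend on the data only through the mass, we can also include an
additive noise, which in optics models the emission of the amplifiers.

\begin{corollary}
Let $0<\alpha\le4/d$. Let $B$ and $Z$ be as in Proposition \ref{prop-Z}, with
$(W,B)$ an $\mathbb F$-Wiener process. For every $u_0\in L^2$, the equation
$u=Su_0+iJF(u)+Z$ has a unique global solution.
\end{corollary}

\begin{proof}
By Proposition \ref{prop-Z}, the construction in Theorem \ref{thm-loc}, with
$T\le1$, gives a unique maximal solution satisfying \eqref{alt} and the Markov
property. The It\^o formula for $|\Pi_NS(t)^*u(t)|_2^2$ gives, as $N\to\infty$,
\[
|u(t)|_2^2=|u_0|_2^2+2\,\Re\int_0^t\langle u,dB\rangle+t\,\E|B(1)|_2^2,\qquad t<\tau_\infty .
\]
By optional stopping, the mass is a.s.\ bounded on $[0,\tau_\infty)$ when
$\tau_\infty<\infty$.

Fix $M$. By Theorem \ref{thm-crit} if $\alpha=4/d$, and by the proof of Theorem
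\ref{thm-sub} otherwise, \eqref{34} holds for some $K$ and some $T=T_0<\infty$.
Let $|u_0|_2^2\le M$ and $T\le T_0$, and let $v=u^{u_0}$ be the solution without
additive noise. Apply Lemma \ref{lem-stab} to $u$ and $v$, stopped at $T$, or
earlier if the $L^r$ norm of $v$ reaches $K$ or that of $u-v$ reaches $1$. By
Proposition \ref{prop-Z}, the last case has probability at most $C_M\sqrt T$. So for
$T=T(M)$ small enough, $u$ exists on $[0,T]$ with $L^r$ norm less than $K+1$, with
probability at least $\frac12$.

Now restart $u$ each time that its $L^r$ norm since the previous restart reaches
$K+1$, or that a time $T$ has elapsed. By the conditional Borel--Cantelli Lemma,
$\tau_\infty=\infty$ a.s.\ on the event $\{\sup_{t<\tau_\infty}|u(t)|_2^2\le M\}$.
Since $M$ is arbitrary, the solution is global.
\end{proof}

\end{document}
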